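# Exponential convergence to self-similarity for the two-phase and multilayer porous medium equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thin film Muskat system, or seawater intrusion model, is a strongly coupled system of porous medium equations. In the plane its solutions are known to approach a self-similar profile, but no rate was known. We prove that in every dimension $d\ge2$, and for all densities, viscosities and masses, every weak solution converges exponentially in self-similar variables. The same holds for any number of layers and almost every choice of masses. We also show that the entropy–entropy dissipation inequality holds if and only if no layer of the profile is annular. Otherwise it is replaced by a Łojasiewicz inequality with optimal exponent $(d+2)/(d+4)$.

## 1. Introduction

### 1.1 The problem

Consider $N$ thin immiscible layers in a porous medium, with densities $0<\rho_1<\dots<\rho_N$ and mobilities $m_i>0$. Their thicknesses solve
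$$\partial_\tau h_i=m_i\nabla\cdot\Big(h_i\nabla\sum_j\min(\rho_i,\rho_j)h_j\Big)\quad\text{in }\mathbb R^d .$$
The choice $N=2$, $(\rho_1,\rho_2)=(\rho,1)$, $(m_1,m_2)=(\nu/\rho,1)$ gives the model of [1]:
$$\partial_\tau h_1=\nu\nabla\cdot(h_1\nabla(h_1+h_2)),\qquad \partial_\tau h_2=\nabla\cdot(h_2\nabla(\rho h_1+h_2)).\tag{1.1}$$
Put $\ell=(1+(d+2)\tau)^{1/(d+2)}$ and $h_i(\tau,X)=m_i\ell^{-d}u_i(\log\ell,X/\ell)$. Then
$$\partial_tu_i=\nabla\cdot(u_i\nabla\phi_i),\qquad \phi_i=(Au)_i+s,\qquad s=|x|^2/2,\tag{1.2}$$
with $A_{ij}=m_im_j\min(\rho_i,\rho_j)$. Throughout, $d\ge2$, and we assume only that

**(A)** $A$ is symmetric positive definite, and $L=A^{-1}$ satisfies $L_{ij}\le0$ for $i\ne j$.

All multilayer systems satisfy (A). Indeed, the inverse of $(\min(\rho_i,\rho_j))$ is the matrix of the quadratic form $\sum_i(p_i-p_{i-1})^2/(\rho_i-\rho_{i-1})$, where $p_0=\rho_0=0$.

For $y\in\mathbb R^N$ write $|y|=\sum|y_i|$ and $Q(y)=\frac12y\cdot Ay$. Fix masses $M_i>0$. Let $\mathcal K_M$ be the set of nonnegative $u\in L^2(\mathbb R^d;\mathbb R^N)$ with finite second moments and $\int u_i=M_i$. The energy and its dissipation are
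$$E(u)=\int \big(Q(u)+s|u|\big),\qquad D(u)=\sum_i\int u_i|\nabla\phi_i|^2 .$$
The energy has a unique minimizer $U$ in $\mathcal K_M$, the self-similar profile. There are constants $\lambda_i$ such that
$$W_i:=(AU)_i+s-\lambda_i\ge0,\qquad U_iW_i=0 .$$
With $v=u-U$, the relative energy is
$$H(u)=E(u)-E(U)=\int \big(Q(v)+W\cdot u\big).\tag{1.3}$$
The support of each $U_i$ is a ball or a spherical shell. These facts are proved in Sections 2 and 3. We call layer $i$

- *central* if $U_i(0)>0$;
- *annular* if $W_i(0)>0$, that is, if $0\notin\operatorname{supp}U_i$;
- *critical* if $U_i(0)=W_i(0)=0$.

As in [1], a *weak solution* with datum $u_0\in\mathcal K_M$ is a nonnegative distributional solution of the Cauchy problem for (1.2) such that, for every $T$,
$$u\in L^\infty\big(0,T;L^2\cap L^1((1+|x|^2)dx)\big)\cap L^2(0,T;H^1),\qquad D(u)\in L^1(0,T).$$
We use the representative that is weakly continuous in time. For existence when $N=2$, see [1, Theorem 3.2] and [11, Theorem 1.1]. The same minimizing movement construction is presented for $N$ species, on bounded domains, in [6]. Uniqueness is open, and our results do not depend on how a solution is constructed.

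### 1.2 Previous results

For $N=1$ one has $2H\le D$, and hence exponential decay. This is due to Carrillo and Toscani [4], Otto [13], and Del Pino and Dolbeault [5].

For (1.1) with $d=1$, Laurençot and Matioc [10] classified the profiles, which may form a continuum, and proved convergence without a rate. For $d=2$, Ait Hammou Oulhaj, Cancès, Chainais-Hillairet and Laurençot [1] proved that the profile is unique, and again obtained convergence without a rate. Their explicit formulas show that there is an annular layer exactly when $\nu\notin[\nu_1^\star,\nu_3^\star]$, where, with $\mathfrak m=\int h_1/\int h_2$,
$$\nu_1^\star=\frac{\rho^2\mathfrak m}{\rho\mathfrak m+1-\rho},\qquad \nu_3^\star=1+(1-\rho)\mathfrak m .$$
They observed exponential decay numerically, with a rate close to zero for some $\nu$. They left open whether it holds for every $\nu$ and all initial data.

The scalar methods do not extend, because the coupled energy is not even semiconvex along Wasserstein geodesics [3, 6]. Exponential convergence is known on bounded domains with constant equilibria; see [7] for (1.1). The results I know for systems with confinement or attraction require small coupling: Alasio, Ranetbauer, Schmidtchen and Wolfram [2], Beck, Matthes and Zizza [3], and Matthes and Parsch [12]. The hypotheses of [3] also exclude the coupling $u_1u_2$, however small its coefficient.

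### 1.3 New results

**Theorem 1.** For all $u\in\mathcal K_M\cap H^1$,
$$\int\Big(|v|^2+|v|^3+\sum_i\min(W_i,|x|^2)\,u_i\Big)\le C\,D(u).\tag{1.4}$$
In particular, $D$ vanishes only at $U$. Moreover:

(a) If no layer is annular, then $H\le CD$.

(b) In all cases, $H\le C\big(D+D^{(d+2)/(d+4)}\big)$.

(c) If some layer is annular, there is a sequence along which $0<D\to0$ and $H\ge cD^{(d+2)/(d+4)}$ for some $c>0$. So $H\le CD$ is false.

The constants $C$ depend only on $d$, $N$ and upper bounds for $\|A\|$, $\|L\|$, $M_i$, $1/M_i$.

Thus for (1.1) in the plane, the entropy method proposed in [1] can succeed exactly when $\nu_1^\star\le\nu\le\nu_3^\star$. Exponential convergence nevertheless holds for all $\nu$.

**Theorem 2.** Assume that $U$ does not have both an annular layer and a critical layer. There are $\gamma,C>0$, depending only on $d,A,M$, such that every weak solution satisfies
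$$\|u(t)-U\|_{L^1}^2+\|u(t)-U\|_{L^2}^2+H(u(t))\le C\,(1+H(u_0))\,e^{-\gamma t}.\tag{1.5}$$

- For $N=2$ the assumption always holds, and $\gamma$ can be chosen uniformly on compact sets of parameters $(A,M)$.
- For $N\ge3$ it holds for every $A$ and almost every $M$.

Without the assumption, (1.5) holds with $(1+t)^{-(d+2)/2}$ in place of $e^{-\gamma t}$.

In the original variables, (1.5) says that the $L^1$ distance to the self-similar solution is $O(\tau^{-\gamma/(2d+4)})$. For (1.1) the rate is bounded below on every compact range of viscosity ratios, including across the values where the supports change topology. We do not determine the optimal $\gamma$. For $N\ge3$ and the exceptional null set of masses, we obtain only the algebraic bound.

The proof has two main ideas. First, a maximum principle in the layer index shows that each pressure $(Au)_i$ is a convex function of $|x|^2$ along rays, up to an error controlled by the dissipation. This leads to a pointwise bound on $u-U$ by a maximal function, and to Theorem 1. Second, the only part of $H$ that $D$ fails to control is the mass of annular layers near the origin. We show that this mass is expelled exponentially fast, using Boltzmann entropies localized at dyadic scales.

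The Boltzmann entropy was used for (1.1) in [7]. We also use Hedberg's maximal function bound [9], Widman's hole filling [14], and weighted means as in parabolic regularity theory [8].

## 2. The profile

Assumption (A) implies $A_{ij}\ge0$. Indeed, if $Lp\ge0$, then $0\le p^-\cdot Lp\le-p^-\cdot Lp^-$, so $p\ge0$.

For $q\in\mathbb R^N$ let $\mathsf U(q)$ maximize $q\cdot y-Q(y)$ over $y\ge0$, and let $\Pi(q)$ be the maximum. The maximizer is characterized by
$$\mathsf U\ge0,\qquad A\mathsf U-q\ge0,\qquad \mathsf U\cdot(A\mathsf U-q)=0 .$$
Hence
$$(q-q')\cdot(\mathsf U(q)-\mathsf U(q'))\ge2Q(\mathsf U(q)-\mathsf U(q')).\tag{2.1}$$
The map $\mathsf U=\nabla\Pi$ is Lipschitz and piecewise linear. For $\mu\in\mathbb R^N$ put $U^\mu(x)=\mathsf U(\mu-s\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. This function vanishes for $s\ge\max_i\mu_i$.

Since $\Pi(q)\ge (q_i)_+^2/(2A_{ii})$, the function $\mu\mapsto\int\Pi(\mu-s\mathbf 1)\,dx-\mu\cdot M$ is coercive. At a minimum point $\lambda$ we have $\int U^\lambda=M$. Set $U=U^\lambda$. Expanding $Q$ gives (1.3), so $U$ is the unique minimizer of $E$ in $\mathcal K_M$. Lipschitz continuity of $\mathsf U$ gives
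$$W_i(x)\le W_i(0)+C|x|^2.\tag{2.2}$$

## 3. Two lemmas in one variable

In this section $t\in[0,1]$ is a spatial parameter. Let $u:[0,1]\to[0,\infty)^N$ be absolutely continuous and let $s$ be affine. Put $p=Au$ and $\phi_j=p_j+s$. Suppose that $\sqrt{u_j}\,|\phi_j'|\le \tilde g$ for all $j$. For $\eta>0$ define
$$\omega(t)=\int_0^t\frac{\tilde g(\tau)}{\sqrt\tau}\,d\tau,\qquad \Omega=\omega(1),\qquad \beta=\max_{0\le t\le1}\Big(\frac{\omega(t)}{\sqrt\eta}-\eta t\Big).$$
We assume $\Omega<\infty$. Note that $0\le\beta\le\Omega/\sqrt\eta$.

**Lemma 3 (almost convexity).** With $C$ depending only on $A$,
$$p_j(t)\le(1-t)p_j(0)+tp_j(1)+C(\eta t+\beta)\qquad\text{for all }j\text{ and }t.$$

*Proof.* Let $e_j(t)=\int_0^t\phi_j'(\tau)1_{\{u_j(\tau)>\eta\tau\}}\,d\tau$. Then $|e_j(t)|\le\omega(t)/\sqrt\eta\le\eta t+\beta$. Also $p_j-e_j$ is locally affine on the open set $\{u_j(t)>\eta t\}$.

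Let $a=A\mathbf 1$, which has positive entries, and let $\bar p(t)=(1-t)p(0)+tp(1)$, so that $L\bar p\ge0$. Choose $\Lambda$ with $\Lambda a_j\ge1$ and $\Lambda\ge1+\sum_l|L_{jl}|$ for all $j$. It suffices to show that
$$z:=p-e-\bar p-\Lambda(\eta t+\beta)a\le0 .$$
This holds at $t=0$ and $t=1$.

Suppose that $m=\max_{j,t}z_j(t)/a_j>0$, and take a maximizing pair $(j,t)$ with $t$ minimal. Then $0<t<1$ and $z(t)\le ma$, with equality in component $j$. By (A), $(Lz(t))_j\ge m(La)_j=m$. Therefore
$$u_j(t)=(Lz)_j+(Le)_j+(L\bar p)_j+\Lambda(\eta t+\beta)>\eta t .$$
So $z_j$ is affine near $t$. It has a maximum at $t$, so it is constant near $t$. This contradicts the minimality of $t$. ∎

We will apply this through the identity
$$\phi_i=\frac{u_i}{L_{ii}}+\psi_i,\qquad \psi_i=s+\sum_{j\ne i}\frac{|L_{ij}|}{L_{ii}}\,p_j .\tag{3.1}$$

For the profile $U$ we may take $\tilde g=0$ and let $\eta\to0$. Thus $W_i$ and $\psi_i$ are convex functions of $s$. On the interval $\{W_i=0\}$, the function $U_i$ is concave by (3.1) and is not identically zero. Hence $\operatorname{supp}U_i=\{W_i=0\}$, which is a ball or a shell.

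**Lemma 4 (dichotomy).** For $\kappa>0$ there are $\eta,c_0,C>0$, depending only on $\kappa$ and $A$, with the following property. If $u_i(1)\ge\kappa$ and $\Omega\le c_0$, then
$$\text{either}\quad|\phi_i(0)-\phi_i(1)|\le C\Omega,\qquad\text{or}\quad\phi_i(0)>\phi_i(1)\ \text{ and }\ u_i(0)\le C\beta .$$

*Proof.* Write $\phi=\phi_i$, $y=u_i/L_{ii}$ and $k=\kappa/(4L_{ii})$. By Lemma 3, $\psi_i$ lies below its chord up to an error $C_1(\eta t+\beta)$. Choose $\eta$ with $(C_1+1)\eta\le k$ and $\eta\le kL_{ii}$. Since $y(1)\ge4k$, (3.1) gives
$$y(t)\ge\phi(t)-(1-t)\phi(0)-t\phi(1)+(1-t)y(0)+3kt-C_1\beta.\tag{3.2}$$

Let $m=\max(\phi(0),\phi(1)-2k)$. By (3.2), $y(t)\ge kt$ wherever $\phi(t)>m+C_1\beta$. Integrating the derivative of $(\phi-m-C_1\beta)_+$ gives
$$\phi(1)\le m+C_1\beta+\Omega/\sqrt\eta\le m+C\Omega .$$
For small $c_0$ this forces $m=\phi(0)$. Thus $\phi(0)\ge\phi(1)-C\Omega$.

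It remains to treat the case where $\phi(0)>\phi(1)$ and $y(0)>(C_1+1)\beta$. For small $c_0$ we also have $k>(C_1+1)\beta$. Let $[0,T]\subset[0,1]$ be the maximal interval on which $y(t)\ge kt$. Then
$$|\phi(T)-\phi(0)|\le\omega(T)/\sqrt\eta\le kT+\beta ,$$
and (3.2) yields
$$y(T)\ge kT+\big[(1-T)y(0)+kT\big]-(C_1+1)\beta>kT .$$
Hence $T=1$, and $|\phi(1)-\phi(0)|\le\Omega/\sqrt\eta$. ∎

## 4. Proof of Theorem 1

Put $g=(\sum_iu_i|\nabla\phi_i|^2)^{1/2}$, so that $D=\int g^2$. We have
$$\nabla Q(u)=\sum_iu_i\nabla\phi_i-|u|\,x.\tag{4.1}$$

### Step 1. Rough bounds

For $K\ge1$ let $\zeta=(Q(u)^{3/4}-K)_+$. Then
$$|u|+|u|^2+|u|^3\le C_K\min(|u|,1)+C\zeta^2.\tag{4.2}$$
By (4.1), $|\nabla\zeta|^2\le C(g^2+|x|^2|u|)1_{\{\zeta>0\}}$. The mass constraint gives $|\{\zeta>0\}|\le CK^{-2/3}$. The Faber–Krahn inequality therefore gives
$$\int\zeta^2\le\varepsilon_K\Big(D+\int_{\{\zeta>0\}}|x|^2|u|\Big),\qquad \varepsilon_K\to0\ \text{ as }K\to\infty.\tag{4.3}$$
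Let $0\le\chi\le1$ be Lipschitz with $|x||\nabla\chi|\le2$. Multiply (4.1) by $\chi x$, integrate by parts and use Young's inequality. This gives
$$\int\chi|x|^2|u|\le D+C\int_{\operatorname{supp}\chi}|u|^2.\tag{4.4}$$
Taking $\chi=1$ and $K$ large in (4.2)–(4.4), we find
$$\int\big(|u|^2+|u|^3+|x|^2|u|\big)\le C(1+D).$$
This also applies to $U$, so it proves (1.4) when $D\ge1$. From now on $D\le1$.

The bounds on the $L^2$ norm and the second moment give $\kappa,c>0$ such that each set
$$\{x:\ \kappa\le|x|\le1/\kappa,\ \ u_i\ge2\kappa,\ \ |u|\le1/\kappa\}\tag{4.5}$$
has measure at least $c$. Indeed, for small $\kappa$ its complement carries at most half of the mass of $u_i$. The same holds for $U$. In particular $|\lambda|\le C$.

### Step 2. One good sphere for each layer

By Fubini's theorem and Chebyshev's inequality, there is $b_i\in[\kappa,1/\kappa]$ with the following properties:

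- the sphere of radius $b_i$ meets the set (4.5) in surface measure at least $c$;
- $\int_{\mathbb S^{d-1}}g(b_i\sigma)^2d\sigma\le CD$;
- the restriction of $u$ to this sphere is in $H^1$, and it agrees a.e. with the absolutely continuous representatives of $u$ along rays.

We claim that there are a constant $\mu_i$ with $|\mu_i|\le C$ and a function $a_i\ge0$ on $\mathbb S^{d-1}$ with $\int a_i^2\le CD$, such that
$$a_i(\sigma)<1\quad\Longrightarrow\quad u_i(b_i\sigma)\ge\kappa\ \text{ and }\ |\phi_i(b_i\sigma)-\mu_i|\le a_i(\sigma).\tag{4.6}$$

For each $y$ in the compact set $\{y\ge0:\ y_i\ge2\kappa,\ |y|\le1/\kappa\}$, choose $\epsilon_y\in(0,1]$ such that $z\ge0$ and $Q(z-y)\le2\epsilon_y$ imply $z\ge y/2$. Finitely many of the sets $\{z:Q(z-y)<\epsilon_y\}$ cover this compact set. These choices need depend on $A$ only through $\|A\|$ and $\|L\|$. For one of these finitely many $y$, we have $Q(u-y)<\epsilon_y$ on a part of the sphere of measure at least $c$.

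Put $\xi=\min\big(1,(2-Q(u-y)/\epsilon_y)_+\big)$. Where $\xi>0$ we have $|u|\le C$, $u_i\ge\kappa$ and $|u_j-y_j|\le u_j$ for all $j$. Since $s$ is constant on the sphere, the tangential gradients there satisfy
$$|\nabla_{\rm tan} Q(u-y)|=\Big|\sum_j(u_j-y_j)\nabla_{\rm tan}\phi_j\Big|\le Cg,\qquad |\nabla_{\rm tan}\phi_i|\le Cg .$$
So the tangential gradients of $\xi$ and $\xi\phi_i$ are bounded by $Cg$.

Let $\mu_i$ be the mean of $\xi\phi_i$. The sphere is connected because $d\ge2$, and $1-\xi$ vanishes on a set of measure at least $c$. Poincaré's inequality gives
$$\|1-\xi\|_2^2+\|\xi\phi_i-\mu_i\|_2^2\le CD .$$
Then $a_i=C(1-\xi)+|\xi\phi_i-\mu_i|$, with $C$ large, satisfies (4.6).

### Step 3. A pointwise estimate

We claim that for each $R\ge1/\kappa$ there is a function $G\ge0$ on $B_{2R}$, with $\int G^2\le C_RD$, such that the following holds a.e. on $\{G<1\}$ for every $i$:
$$\text{either}\quad|\phi_i-\mu_i|\le G,\qquad\text{or}\quad\phi_i>\mu_i\ \text{ and }\ u_i\le\min\big(G,\,G^2/|x|^2\big).\tag{4.7}$$

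Let $x=r\sigma\in B_{2R}$ and $b=b_i$. Parametrize the segment from $x$ to $b\sigma$ as $r_t\sigma$, where $r_t^2=(1-t)r^2+tb^2$. Then $s$ is affine in $t$. Section 3 applies with $\tilde g(t)=g(r_t\sigma)|dr_t/dt|$, and
$$\omega(t)=|b^2-r^2|^{1/2}\,\Big|\int_r^{r_t}\frac{g(\varrho\sigma)}{|\varrho^2-r^2|^{1/2}}\,d\varrho\Big| .$$
Write $\Omega_i(x)$ and $\beta_i(x)$ for the corresponding quantities, with $\eta$ as in Lemma 4.

Let $g_i^*(x)$ be the supremum of the averages of $g(\cdot\,\sigma)$ over intervals that have endpoint $r$ and lie between $r$ and $b$. All radii between $r$ and $b$ are at least $c_Rr$. Hence the Hardy–Littlewood maximal theorem, applied to $\varrho^{(d-1)/2}g(\varrho\sigma)$, gives
$$\|g_i^*\|_{L^2(B_{2R})}^2\le C_RD .$$

We have $|\varrho^2-r^2|\ge r|\varrho-r|$ and $|r_t-r|\le t|b^2-r^2|/r$. Since the kernel $|\varrho-r|^{-1/2}$ decreases away from $r$,
$$\omega(t)\le C_R\,r^{-1/2}|r_t-r|^{1/2}g_i^*\le C_R\sqrt t\;g_i^*/r .$$
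Consequently
$$\beta_i\le C_R\min\big(\Omega_i,\ (g_i^*)^2/r^2\big),$$
and $\Omega_i\le C_Rg_i^*$ when $r>b$. When $r<b$ we use instead
$$\Omega_i(x)\le b\int_1^\infty\frac{g(\tau x)}{\sqrt{\tau^2-1}}\,d\tau .$$
Since $\|g(\tau\,\cdot)\|_2=\tau^{-d/2}\|g\|_2$, Minkowski's inequality gives $\|\Omega_i\|^2_{L^2(B_{2R})}\le C_RD$.

Now (4.7) follows from (4.6) and Lemma 4, with $G=C_R\sum_i(a_i+\Omega_i+g_i^*)$ and $C_R$ large.

A first consequence is
$$|u-U^\mu|\le CG\quad\text{on }\{G<1\},\tag{4.8}$$
with $C$ independent of $R$. To see this, set $(\tilde u_i,\tilde w_i)=(u_i,0)$ in the first case of (4.7), and $(\tilde u_i,\tilde w_i)=(0,\phi_i-\mu_i)$ in the second. Then $\tilde u=\mathsf U(A\tilde u-\tilde w)$, while $\tilde u=u+O(G)$ and $A\tilde u-\tilde w=\mu-s\mathbf 1+O(G)$. Since $\mathsf U$ is Lipschitz, (4.8) follows.

### Step 4. The bad set and the tails

Let $\mathcal B=B_{2R}\cap\{G\ge1\}$, so that $|\mathcal B|\le C_RD$. Put
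$$Z=\int\zeta^2,\qquad Y=\int_{|x|>2R}|x|^2|u| .$$
By (4.8), $\zeta=0$ on $B_{2R}\setminus\mathcal B$ once $K$ is large, independently of $R$. Since $4R^2|u|\le C_{K,R}+\zeta^2$, (4.3) gives
$$Z\le\varepsilon_K(Y+Z)+C_{K,R}D .$$

Take $R$ with $R^2/2>1+|\mu|+|\lambda|$. On $\{R<|x|<2R\}\setminus\mathcal B$ only the second case of (4.7) is possible. So $\min(|u|,1)\le CG^2$ on this whole annulus. By (4.2) and (4.4), with $\chi=\min(1,(|x|/R-1)_+)$,
$$Y\le CZ+C_KR^{-2}Y+C_{K,R}D .$$
Fix $K$ large, and then $R$ large. We obtain $Y+Z\le CD$. Hence
$$|\mathcal B|+\int_{\mathcal B\cup B_{2R}^c}\big(|u|+|u|^2+|u|^3+|x|^2|u|\big)\le CD.\tag{4.9}$$

### Step 5. Proof of (1.4)

By (4.8) and (4.9), $|\int U^\mu-M|\le\|U^\mu-u\|_1\le C\sqrt D$.

At a point where $U_i\ge2\kappa$, either $U_i^\mu=0$ or $(A(U^\mu-U))_i=\mu_i-\lambda_i$. Since $\mu$ and $\lambda$ are bounded, in both cases $|U^\mu-U|\ge c|\mu_i-\lambda_i|$. Such points form a set of measure at least $c$. Integrating (2.1), we get
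$$c|\mu-\lambda|^2\le(\mu-\lambda)\cdot\Big(\int U^\mu-M\Big).$$
Thus $|\mu-\lambda|\le C\sqrt D$.

Put $\tilde G=G+|\mu-\lambda|$. On $B_{2R}\setminus\mathcal B$ we have $|v|\le C\tilde G\le C$. Consider a point of this set where $W_i>0$, so that $u_i=v_i$.

- In the first case of (4.7), $W_i=\phi_i-\lambda_i-(Av)_i\le C\tilde G$, so $W_iu_i\le C\tilde G^2$.
- In the second case, $|x|^2u_i\le G^2$.

So the integrand in (1.4) is at most $C\tilde G^2$ on $B_{2R}\setminus\mathcal B$. Together with (4.9), this proves (1.4).

### Step 6. Proof of (a), (b) and (c)

Part (a) follows from (1.3), (1.4) and (2.2).

For (b), let $0<r\le1$. By (2.2), $W_i\le Cr^{-2}\min(W_i,|x|^2)$ outside $B_r$. Also
$$\int_{B_r}W\cdot u=\int_{B_r}W\cdot v\le Cr^{d/2}\|v\|_2 .$$
Thus $H\le C(r^{-2}D+r^{d/2}\sqrt D)$. Take $r=\min(1,D^{1/(d+4)})$.

For (c), let $j$ be annular. Choose $\xi\in\mathbb R^N$ with $\xi_j=1$, with $\xi_l=0$ for the other non-central $l$, and with $(A\xi)_i=0$ for all central $i$. Take nonnegative $\chi\in C_c^\infty(B_1)$ and $\chi_i\in C_c^\infty(\{U_i>0\}\setminus\{0\})$, all of integral one. For small $r$ the functions
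$$u_i=U_i+\xi_i\big(r^2\chi(x/r)-r^{d+2}\chi_i\big)$$
define an element of $\mathcal K_M\cap H^1$.

In $B_r$, the central layers have $\nabla\phi_i=0$, and the other layers have $u_i\le Cr^2$ and $|\nabla\phi_i|\le Cr$. Outside $B_r$, $|\nabla\phi_i|\le Cr^{d+2}$ wherever $u_i>0$. Hence $D\le Cr^{d+4}$, while $H\ge\int W_ju_j\ge cr^{d+2}$. ∎

## 5. Chain rules for weak solutions

**Lemma 5.** Let $u$ be a weak solution and put $J_i=u_i\nabla\phi_i$. Then $u(t)\in\mathcal K_M$. For every compactly supported Lipschitz function $\xi$, the functions $H(u(t))$ and $\int\xi u_i\log u_i$ are locally absolutely continuous on $[0,\infty)$, and
$$H'=-D,\qquad \frac d{dt}\int\xi u_i\log u_i=-\int\xi\,\nabla u_i\cdot\nabla\phi_i-\int(1+\log u_i)J_i\cdot\nabla\xi .$$

*Proof.* Since $(1+|x|)J_i\in L^1((0,T)\times\mathbb R^d)$, we may test (1.2) with $1$ and with $s$. This gives conservation of mass and $\frac d{dt}\int su_i=-\int J_i\cdot x$.

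Let $F\in C^2([0,\infty)^N)$ satisfy $|\nabla F(y)|\le C(1+|y|)^{1/2}$ and $\sqrt{y_i}\,|\partial_i\partial_jF(y)|\le C$. We claim that, in integrated form between any two times,
$$\frac d{dt}\int\xi F(u)=-\sum_i\int J_i\cdot\nabla\big(\xi\,\partial_iF(u)\big).\tag{5.1}$$
This holds for the spatial mollifications $u^\epsilon,J^\epsilon$. By Cauchy–Schwarz, $|J_i^\epsilon|^2\le u_i^\epsilon\,(g^2)^\epsilon$. So the mollified integrands on the right are bounded by
$$C\big(1+|u^\epsilon|+|\nabla u^\epsilon|\big)\sqrt{(g^2)^\epsilon},$$
which converges in $L^1_{\rm loc}$. Vitali's theorem gives (5.1).

The entropy identity follows by taking $F=(y_i+\epsilon)\log(y_i+\epsilon)$ and letting $\epsilon\to0$, since $\nabla u_i=0$ a.e. on $\{u_i=0\}$.

For the energy take $F=K\vartheta(Q/K)$, where $\vartheta$ is smooth and concave, $\vartheta(z)=z$ for $z\le1$, and $\vartheta$ is constant for $z\ge2$. We may let $\xi\to1$ in (5.1). By (4.1), the integrand containing $\vartheta''$ is bounded by $C(g^2+|x|^2|u|)1_{\{Q(u)\ge K\}}$. Its space-time integral tends to zero as $K\to\infty$. Since $J_i\cdot\nabla(Au)_i=u_i|\nabla\phi_i|^2-J_i\cdot x$ is integrable, we obtain
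$$\frac d{dt}\int Q(u)=-D+\sum_i\int J_i\cdot x .$$
Adding the identity for the second moment gives $H'=-D$. ∎

Since $\int v_i=0$ and $v_i^-$ is supported in $\operatorname{supp}U$, we have $\|v\|_1^2\le C\|v\|_2^2\le CH$. So in Theorem 2 it suffices to bound $H$.

If no layer is annular, Theorem 1(a) gives $H(t)\le H(0)e^{-t/C}$. In all cases, Theorem 1(b) gives
$$H'\le-c_*\min\big(H,\ H^{1+2/(d+2)}\big)\tag{5.2}$$
with $c_*>0$. This proves the last assertion of Theorem 2.

## 6. Exponential decay with annular layers

Assume that some layer is annular and none is critical. Sums over $j$ in this section run over the annular layers.

Near the origin, $U$ and $W$ are affine in $s$. For annular $j$, the function $W_j$ is convex in $s$, positive at $0$ and zero somewhere. So its initial slope is negative. Hence there is $r_0\in(0,1]$ such that on $B_{4r_0}$
$$\begin{aligned}&W_i=0,\quad c\le U_i\le C,\quad|\nabla U_i|\le C&&(i\text{ central}),\\ &U_j=0,\quad\nabla W_j=-k_jx,\quad c\le k_j\le C&&(j\text{ annular}),\end{aligned}\tag{6.1}$$
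and
$$cr_0^2\le W_j\le Cr_0^2\qquad(j\text{ annular}).\tag{6.2}$$
Below, $c$ and $C$ depend only on the constants in Theorem 1, (6.1) and (6.2). They do not otherwise depend on $r_0$. In Lemma 7, which does not use (6.2), we decrease $r_0$ once by a fixed factor.

Let $\Phi(y|z)=y\log(y/z)-y+z\ge0$. We use the elementary inequalities
$$y\le\Phi(y|z)+2z,\qquad \Phi(y|z)\le\frac{(y-z)^2}z,\qquad \Phi(y|z)\le\Phi(y|z')+y\log\frac{z'}z\quad(z\le z').\tag{6.3}$$

### 6.1 One scale

Let $\zeta(x)=\min(1,(4-|x|)_+/3)$ and $\chi=\zeta^k$, where $k=k(d)$ is large.

**Lemma 6.** There is $q=q(d)$ such that, for every $\epsilon>0$ and every nonnegative $y\in H^1(B_4)$,
$$\int|\nabla\chi|^2y^2\log^2y\le\epsilon\int\chi^2|\nabla y|^2+C_\epsilon\Big(1+\int_{B_4}y\Big)^q .$$

*Proof.* Let $p=2+2/d$ and choose $\theta\in(\frac1{p-1},\frac2p)$. Then $e:=\theta p+1-\theta$ lies in $(2,p)$. Choose $k$ with $2k-2\ge k\theta p$. The quantity $Z=\int\zeta^{2k-2}y^e$ is finite, and the left side of the lemma is at most $C(1+Z)$. The Hölder and Sobolev inequalities give
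$$Z\le\|\chi y\|_p^{\theta p}\Big(\int_{B_4}y\Big)^{1-\theta},\qquad \|\chi y\|_p^2\le C\Big(\int\chi^2|\nabla y|^2+Z+1\Big).$$
Since $\theta p<2$, Young's inequality concludes the proof. ∎

For $0<R\le r_0$ put $\chi_R=\chi(\cdot/R)$ and $\mathcal A_R=\{R<|x|<4R\}$. Fix $\varphi\in C_c^\infty(\mathcal A_1)$ with integral one, and put $\varphi_R=R^{-d}\varphi(\cdot/R)$. Given $m>0$, define reference states as follows.

- For annular $j$, let $\bar u_j=\delta:=mR^{-d}$.
- For central $i$, let $\bar u_i=U_i+\bar v_i(t)$. Here $\bar v_i=\int\varphi_Rv_i$ if $R<r_0/2$, and $\bar v_i=0$ if $R\ge r_0/2$.

We work on time intervals where
$$\|v\|_2^2\le c_1R^d.\tag{6.4}$$
The constant $c_1$ is chosen so small that $c\le\bar u_i\le C$ on $B_{4r_0}$ for central $i$. Define
$$S(R,m)=\sum_{i=1}^N\int\chi_R^2\,\Phi(u_i|\bar u_i),$$
$$X=\int_{B_R}|\nabla v|^2,\qquad Y=\sum_j\int_{B_R}u_j,\qquad O=\sum_j\int_{\mathcal A_R}\chi_R^2\,\Phi(u_j|\delta).$$

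**Lemma 7.** Under (6.4), for a.e. $t$,
$$\frac d{dt}S(R,m)\le-c(X+Y+O)+Cm+\frac{Cm^2}{R^{d+2}}\Big(1+\frac1m\sum_j\int_{B_{4R}}u_j\Big)^q+C\,\mathrm{Err},$$
where $\mathrm{Err}=\int_{\mathcal A_R}|\nabla v|^2$ if $R<r_0/2$, and $\mathrm{Err}=r_0^{-2}D$ otherwise.

*Proof.* Put $w=Av$ and $\mathcal X=\int\chi_R^2|\nabla v|^2\ge X$. We differentiate using Lemma 5 and (1.2). Each layer contributes a term $-\int\chi_R^2\nabla v_i\cdot\nabla w_i$, and these terms sum to at most $-c\mathcal X$. We may therefore absorb errors $\epsilon\mathcal X$ with $\epsilon$ small.

*Annular layers.* Here $u_j=v_j$ and $\nabla\phi_j=\nabla w_j-k_jx$. After an integration by parts, the remaining terms are
$$-k_jd\int\chi_R^2(u_j-\delta)+k_j\int\Phi(u_j|\delta)\,x\cdot\nabla\chi_R^2-\int u_j\log\frac{u_j}\delta\,\nabla w_j\cdot\nabla\chi_R^2 .$$
On $\mathcal A_R$ we have $x\cdot\nabla\chi_R^2\le-c\chi_R^2$. So the first two terms, summed over $j$, are at most $-c(Y+O)+Cm$. For the third, use Young's inequality and apply Lemma 6 to $u_j(R\,\cdot)/\delta$. This bounds it by
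$$\epsilon\mathcal X+C\delta^2R^{d-2}\Big(1+\frac1m\int_{B_{4R}}u_j\Big)^q ,$$
and $\delta^2R^{d-2}=m^2R^{-d-2}$.

*Central layers.* Here $\nabla\phi_i=\nabla w_i$. Put $z=u_i-\bar u_i=v_i-\bar v_i$. Since $u_i\nabla\log(u_i/\bar u_i)=\nabla v_i-z\nabla U_i/\bar u_i$, the remaining terms are
$$\int\chi_R^2\frac z{\bar u_i}\nabla U_i\cdot\nabla w_i-\int u_i\log\frac{u_i}{\bar u_i}\,\nabla w_i\cdot\nabla\chi_R^2-\bar v_i'\int\chi_R^2\frac z{\bar u_i}.\tag{6.5}$$
We have $|u_i\log(u_i/\bar u_i)|\le C|z|\log(2+|z|)$. So the first two terms are at most
$$\epsilon\mathcal X+C\int_{B_{4R}}z^2+\frac C{R^2}\int_{\mathcal A_R}\Big(z^2+\min\big(|z|^3,|z|^{2+4/d}\big)\Big).\tag{6.6}$$

If $R\ge r_0/2$, the third term of (6.5) vanishes and $z=v_i$. Then (1.4) bounds (6.6) by $\epsilon\mathcal X+Cr_0^{-2}D$.

If $R<r_0/2$, then $\int\varphi_Rz=0$. The annulus is connected, so the Poincaré and Gagliardo–Nirenberg inequalities, together with (6.4), give
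$$\int_{B_{4R}}z^2\le CR^2(\mathcal X+\mathrm{Err}),\qquad \int_{\mathcal A_R}z^2\le CR^2\,\mathrm{Err},$$
$$\int_{\mathcal A_R}|z|^{2+4/d}\le C\Big(\int_{\mathcal A_R}z^2\Big)^{2/d}\mathrm{Err}\le CR^2\,\mathrm{Err}.$$
For small $r_0$, (6.6) is therefore at most $2\epsilon\mathcal X+C\,\mathrm{Err}$. Finally, $\|u_i\|_{L^2(\mathcal A_R)}\le CR^{d/2}$ by (6.4), so
$$|\bar v_i'|=\Big|\int u_i\nabla w_i\cdot\nabla\varphi_R\Big|\le CR^{-1-d/2}\,\mathrm{Err}^{1/2}.$$
Also $\int_{B_{4R}}|z|\le CR^{1+d/2}(\mathcal X+\mathrm{Err})^{1/2}$. Hence the third term of (6.5) is at most $\epsilon\mathcal X+C\,\mathrm{Err}$. ∎

### 6.2 Summing over scales

We choose constants in the following order: $b\in(1,2]$, then $P\ge1$, then $\Lambda\ge1$, and finally $\alpha\in(0,1/e)$ together with $K\ge1$. The constants $c,C$ never depend on $\alpha$, $K$ or $n$. For $n\ge1$ put
$$R_l=2^{-l}r_0,\qquad m_n=\alpha R_n^{d+2},\qquad \varepsilon_n=b^nm_n,$$
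$$\mathcal L_n=\Lambda r_0^{-2}H+P\,S(R_0,m_n)+\sum_{l=0}^nb^l\,S(R_l,m_n).$$
Let $X_l,Y_l,O_l$ be the quantities of Lemma 7 for $(R_l,m_n)$, and set
$$\mathcal D_n=r_0^{-2}D+\sum_{l=0}^nb^l(X_l+Y_l+O_l).$$

Note that $\varepsilon_n\le\alpha R_n^d$. So if $H\le K\varepsilon_n$ at some time and $K\alpha$ is small, then (6.4) holds from that time on for $R_0,\dots,R_{n+1}$. Both $\mathcal L_n$ and $\mathcal L_{n+1}$ are then well defined and locally absolutely continuous. The next two lemmas refer to such times.

**Lemma 8.** One can choose $b,P,\Lambda$ and $C_1$ such that, whenever $\alpha K^q$ is small enough,
$$\mathcal L_n\le2K\varepsilon_n\ \text{ and }\ \mathcal D_n\ge C_1\varepsilon_n\quad\Longrightarrow\quad\mathcal L_n'\le-\varepsilon_n\qquad\text{for a.e. }t.$$

*Proof.* The bound on $\mathcal L_n$ implies
$$\sum_j\int_{B_{4R_l}}u_j\le CKb^{n-l}m_n\qquad(0\le l\le n).$$
For $l\ge2$ this follows from the first inequality in (6.3) and the term $S(R_{l-2},m_n)$. For $l\le1$ it follows from (6.2) and the term $r_0^{-2}H$.

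Require $b^q\le2$. Then the nonlinear term in Lemma 7 is at most
$$C\alpha K^q\,(b^q2^{-d-2})^{n-l}\,m_n\le m_n .$$

For $l\ge2$ we have $\mathrm{Err}=X_{l-2}-X_l$, and
$$\sum_{l=2}^nb^l(X_{l-2}-X_l)\le(b^2-1)\sum_{l=0}^nb^lX_l+3X_0 .$$
Choose $b$ so close to $1$ that the first term on the right is absorbed by the negative terms of Lemma 7. Choose $P$ large to absorb the second. Since $H'=-D$, we can then choose $\Lambda$ large to absorb the errors $r_0^{-2}D$ from $l=0,1$.

As $\sum_lb^lm_n\le C\varepsilon_n$, we obtain $\mathcal L_n'\le-c\mathcal D_n+C\varepsilon_n$. Take $C_1=(C+1)/c$. ∎

**Lemma 9.** If $\mathcal D_n\le C_1\varepsilon_n$, then $\mathcal L_{n+1}\le C_2\log(1/\alpha)\,\varepsilon_{n+1}$, with $C_2$ independent of $\alpha,K,n$.

*Proof.* Since $\varepsilon_{n+1}=b2^{-d-2}\varepsilon_n$, it suffices to bound each part of $\mathcal L_{n+1}$ by $C\log(1/\alpha)\varepsilon_n$.

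*Energy.* By (1.4), (2.2) and (6.2), $H\le CD+Cr_0^2Y_0$. Hence $r_0^{-2}H\le C\mathcal D_n$.

*Central layers.* By the second inequality in (6.3) and Poincaré's inequality, their part of $S(R_l,m_{n+1})$ is at most $CX_{l-2}$ for $2\le l\le n+1$. For $l\le1$ it is at most $C\|v\|_2^2\le CD$. Their total contribution is at most $C\mathcal D_n$.

*Annular layers.* Let $\delta_l=m_nR_l^{-d}$ and $I_l=\sum_j\int_{B_{R_l}}\Phi(u_j|\delta_l)$. The annular part of $S(R_l,m_n)$ is $I_l+O_l$.

Passing from $n$ to $n+1$ divides the reference values by a fixed factor. By (6.3), the annular part of $S(R_l,m_{n+1})$ is thus at most $C(I_l+O_l+m_n)$ for $l\le n$. For $l=n+1$ the reference value is $\delta_n/4$, and the annular part is at most $C(I_n+O_n+m_n)$. It remains to bound $\sum_{l\le n}b^lI_l$.

We have $\delta_{l+1}=2^d\delta_l$, and $\chi_{R_{l+1}}\ge c$ on $B_{R_l}$. So (6.3) gives
$$I_l\le I_{l+1}+CO_{l+1}+CY_l\qquad(l<n).$$
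Iterating and summing,
$$\sum_{l\le n}b^lI_l\le C\,(b^nI_n+\mathcal D_n).$$

Finally $\delta_n=\alpha R_n^2$, so $\Phi(y|\delta_n)\le y\log(1/\alpha)+y^2/R_n^2+\delta_n$. Poincaré's inequality on $B_{R_n}$ yields
$$I_n\le\log(1/\alpha)\,Y_n+CX_n+CR_n^{-d-2}Y_n^2+Cm_n .$$
The hypothesis gives $X_n+Y_n\le C_1m_n$. Hence $b^nI_n\le C\log(1/\alpha)\varepsilon_n$. ∎

### 6.3 The iteration

By the second inequality in (6.3), $\mathcal L_1\le C_3\varepsilon_1+C'H$. Here $C'$ may depend on $\alpha$ and $r_0$, but $C_3$ does not. Put
$$K=\max(1,C_2,2C_3)\log(1/\alpha),$$
and fix $\alpha$ so small that $K\alpha$ and $K^q\alpha$ meet the smallness requirements above.

By (5.2), there is a time $t_1\le C''+c_*^{-1}\log(1+H(0))$ at which $\mathcal L_1\le K\varepsilon_1$. The constant $C''$ does not depend on the solution.

Suppose that $\mathcal L_n(t_n)\le K\varepsilon_n$. Then $H\le K\varepsilon_n$ for all $t\ge t_n$. Suppose also that $\mathcal D_n\ge C_1\varepsilon_n$ a.e. on $[t_n,t_n+K+1]$. Lemma 8 and continuity then give $\mathcal L_n'\le-\varepsilon_n$ on this whole interval. This makes $\mathcal L_n$ negative, which is impossible.

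So there is $t_{n+1}\in[t_n,t_n+K+1]$ at which $u\in H^1$ and $\mathcal D_n\le C_1\varepsilon_n$. Lemma 9 gives $\mathcal L_{n+1}(t_{n+1})\le K\varepsilon_{n+1}$.

By induction, $H(t)\le K\varepsilon_n\le K2^{-n}$ for $t\ge t_1+(n-1)(K+1)$. For $t\le t_1$ we use the bound $H(t)\le1+H(0)e^{-c_*t}$, which follows from (5.2). Together these prove (1.5) with
$$\gamma=\min\Big(c_*,\ \frac{\log2}{K+1}\Big).$$

### 6.4 The assertions about parameters

**Two layers.** By (4.1), $\nabla Q(U)=-|U|x$, so $Q(U)$ is radially nonincreasing. Thus some layer is central, and the assumption of Theorem 2 holds when $N=2$.

Let $(A,M)$ range over a compact set of admissible parameters. The constants of Theorem 1 are uniform there. So it remains to check (6.1) and (6.2) uniformly when layer $j$ has a hole $B_{r_h}$. Let $i$ be the other layer. By the monotonicity of $Q(U)$, we have $U_i>0$ in the hole. There
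$$U_i=\frac{\lambda_i-s}{A_{ii}},\qquad W_j=\frac{k_j}2\big(r_h^2-|x|^2\big),\qquad k_j=\frac{A_{12}}{A_{ii}}-1 .$$

By (4.5), $Q(U(0))=\max Q(U)\ge c$. Hence $U_i\ge\frac34U_i(0)\ge c$ on $B_{r_h/2}$.

The only possible positive value of $\partial_sU_j$ is $-(L\mathbf 1)_j=k_jA_{ii}/\det A$. We have $U_j(0)=0$ and $\max U_j\ge2\kappa$, and the support of $U$ is uniformly bounded. Hence $k_j\ge c$.

Therefore (6.1) and (6.2) hold with uniform constants when $r_0$ is a small fixed multiple of $r_h$. So $\gamma$ is uniform, even as $r_h\to0$.

**More layers.** Let $I$ be the set of central layers, and suppose that layer $l$ is critical. The relations $W_i(0)=0$ for $i\in I\cup\{l\}$ give $\lambda_l=A_{lI}A_{II}^{-1}\lambda_I$. So $\lambda$ lies in one of finitely many hyperplanes. The map $\lambda\mapsto\int U^\lambda$ is locally Lipschitz, so the corresponding masses form a null set. This completes the proof of Theorem 2. ∎

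## 7. Nearly equal densities

The constant in Theorem 1(a) cannot be uniform as $\rho\to1$. Consider (1.1) in the plane with $\nu=(\rho\mathfrak m+1)/(\mathfrak m+1)$. By [1, Section 4] the two supports coincide, so $U_i=c_i(s_0-s)_+$ with $(c_1,c_2)=L\mathbf 1$. The matrix $\operatorname{diag}(c_1,c_2)A$ has eigenvalues $1$ and
$$\theta=c_1c_2\det A=\frac{(1-\nu)(\nu-\rho)}{\nu(1-\rho)}\le\frac{1-\rho}{4\rho}.$$
Let $\xi$ be an eigenvector for $\theta$. Take $u=U+\epsilon\chi x_1\xi$, with $\chi$ radial, Lipschitz and compactly supported in $\{s<s_0\}$. As $\epsilon\to0$,
$$\frac DH\to2\theta\,\frac{\int(s_0-s)|\nabla(\chi x_1)|^2}{\int\chi^2x_1^2}.$$
Let $\chi\to1$ through logarithmic cutoffs, and use $\int(s_0-s)_+=\int_{\{s<s_0\}}x_1^2$. This gives $\inf D/H\le2\theta$.

For the parameters $\rho=0.9$ and $\mathfrak m=1$ simulated in [1], we have $\nu=0.95$ and $\theta=1/38$. There the best constant $\inf D/H$ is positive, but at most $1/38$ of its scalar value. This is consistent with the small rates reported in [1].
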